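\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{M.\arabic{assumption}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\trn}[1]{\|#1\|_{\mathrm{tr}}}
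\allowdisplaybreaks

\title{The price of discretization in high-dimensional latent Gaussian\\ count time series: Exact minimax risk and efficient estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study $d$-dimensional count series that arise by discretizing a latent Gaussian vector autoregression, and determine how much information the discretization destroys when $d$ is large. To first order, the counts carry the same Fisher information as the latent series observed in additive Gaussian noise. The noise spectrum is given by the information that the counts carry about the latent \emph{mean}. This yields the local minimax risk, with its exact constant, for the latent autocovariances and transition matrices. A polynomial-time estimator attains this risk with unknown marginal distributions whenever $d\to\infty$ and $d\log^2T=o(T)$, where $T$ is the sample size. The range is optimal up to the logarithm. Almost all coordinates of the estimator are approximately normal with the efficient variance. The usual estimator, which inverts the link between observed and latent covariances, can be less efficient by an arbitrarily large factor.
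\end{abstract}

\section{Introduction}

\textit{The model:} Let $Z_t=(Z_{1,t},\dots,Z_{d,t})'$, $t\in\ZZ$, be a stationary Gaussian series with standard normal components. Given distribution functions $F_1,\dots,F_d$ on $\{0,1,2,\dots\}$, we observe
\begin{equation}\label{eq:model}
X_{i,t}=F_i^{-1}(\Phi(Z_{i,t})),\qquad i=1,\dots,d,\quad t=1,\dots,T.
\end{equation}
Thus $X_{i,t}=x$ when $Z_{i,t}\in(\tau_{i,x-1},\tau_{i,x}]$, with cut points $\tau_{i,x}=\Phi^{-1}(F_i(x))$. The latent series follows a vector autoregression (VAR) of order $p$, whose parameters are to be estimated. The case $p=0$ is the multivariate probit model for binary or ordinal data.

The likelihood is a $dT$-dimensional integral and is usually avoided. Each covariance of the counts is a monotone function, the link, of the corresponding latent correlation. The standard method inverts this function entry by entry. We call it \emph{link inversion}.

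\textit{Literature review:} The model was developed for $d=1$ by \citet{jia} and with latent factors by \citet{kim}. Our starting point is \citet{dlp}. They prove concentration bounds for link inversion in high dimensions and, for bounded counts, error bounds for a sparse latent VAR that resemble those of \citet{basu} for an observed one. In their simulations, the errors for count data and for Gaussian data follow the same rate but are of different sizes. This raises two questions. How large is the unavoidable loss from observing counts? Does link inversion lose more than that?

Later work has not answered them. \citet{crawford} obtain asymptotic normality and standard errors for link inversion in fixed dimension. \citet{mathur} prove support recovery for a moment estimator in a Poisson log-normal VAR. For independent observations, high-dimensional error bounds are given by \citet{fan} and \citet{dirksen}, and simulations have suggested that pairwise estimation loses no precision \citep{mullahy}. Efficiency theory for Gaussian copulas was developed for continuous marginals in fixed dimension \citep{kw,segers}. \citet{cui} prove efficiency in large models with a fixed number of latent factors. There the latent variables can be recovered, which is impossible in \eqref{eq:model}. For binary samples of a Gaussian process, \citet{stein} works with lower bounds on the Fisher information.

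The closest idea to ours is channel universality in low-rank matrix estimation \citep{lesieur,krzakala}. It replaces \emph{independent} non-Gaussian noise by Gaussian noise with the same scalar Fisher information. Here the perturbation has full rank, and the observations are already dependent at the point being perturbed.

\textit{Our contributions:} We answer both questions for unrestricted VARs of growing dimension. Let $f$ be the latent spectral density, and let $J$ be the spectral density of the score of the counts for a shift of the latent mean.
\begin{enumerate}
\item The Fisher information about the latent dynamics is, to first order, that of a Gaussian series with spectral density $J^{-1}$. Discretization therefore acts as additive noise with spectrum $J^{-1}-f$ (Theorem \ref{th:info}). No relation between $d$ and $T$ is needed.
\item This Gaussian formula gives the exact local minimax risk, and a polynomial-time estimator attains it for $d\log^2T=o(T)$ (Theorems \ref{th:lower} and \ref{th:upper}). The number of parameters may be almost $T^2$. The marginals are unknown and need no moments. Not knowing them costs nothing.
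\item Link inversion is not efficient. For Bernoulli$(0.05)$ marginals, there are models in which its risk is about $20$ times the optimum, while the optimum nearly equals the risk for the latent series itself (Proposition \ref{prop:link}).
\end{enumerate}
To our knowledge these results are new also for $p=0$.

\textit{Organization:} Section \ref{se:prelim} sets up the problem. Section \ref{se:info} states the information formula and the lower bound. Section \ref{se:est} presents the estimator, and Section \ref{se:concl} concludes. The main results are proved in Appendix \ref{se:proofs}, using the lemmas of Appendix \ref{se:lemmas}.

\textit{Notation:} We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$, $\|\cdot\|_F$, $\trn{\cdot}$ for the operator, Frobenius and trace norms. Adjoints carry a star. For a symmetric matrix $B$, the symbol $B\otimes B$ denotes the operator $A\mapsto BAB$ on symmetric matrices with the Frobenius inner product. The covariance of a random symmetric matrix is an operator on the same space. The standard normal density is $\varphi$, and $W_1,W_2$ are Wasserstein distances. Positive constants $c,C$ depend only on $p$ and the constants in Section \ref{se:assump}. Constants $c_*,C_*$ may also depend on the tuning parameters of Section \ref{se:proc}. None depends on $d$ or $T$.

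\section{Preliminaries}\label{se:prelim}

\subsection{Parameters and assumptions}\label{se:assump}

Fix $p\ge0$ and let $Z_t=\sum_{u=1}^p\Psi_uZ_{t-u}+\varepsilon_t$ be a causal Gaussian VAR. Put $\Gamma(h)=\E[Z_{t+h}Z_t']$ and $f(\omega)=\sum_h\Gamma(h)e^{-\mathrm ih\omega}$. By the Yule--Walker equations, the law of the series is determined by
\[
\theta=(\Gamma(0),\dots,\Gamma(p)).
\]
Differences of parameters lie in the space $\cH$ of tuples $a=(a_0,\dots,a_p)$ of $d\times d$ matrices in which $a_0$ is symmetric with zero diagonal. Its dimension is $k=pd^2+d(d-1)/2$. We give $\cH$ the Euclidean norm $|a|^2=\sum_h\|a_h\|_F^2$ and also write $\|a\|=\max_h\|a_h\|$. Derivatives in the direction $a$ are denoted by $\dot\Gamma_a(h)$ and $\dot f_a$.

\begin{assumption}\label{as:spec}
The parameter belongs to the set $\Theta(\kappa)$ on which $\kappa^{-1}I\preceq f(\omega)\preceq\kappa I$ for all $\omega$.
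\end{assumption}

\begin{assumption}\label{as:marg}
There are positive sequences $\underline\pi_x$ and $\overline\pi_x$, with $\overline\pi_x\to0$, such that each $F_i$ has support $\{x\in\ZZ:0\le x\le b_i\}$ for some $1\le b_i\le\infty$, and $\Prob[X_{i,t}=x]\ge\underline\pi_x$ and $\Prob[X_{i,t}\ge x]\le\overline\pi_x$ on that support.
\end{assumption}

Assumption \ref{as:marg} covers any mixture of components with Bernoulli, binomial, Poisson or negative binomial marginals whose parameters lie in compact sets. No parametric form is used. Both assumptions are in force throughout, and all bounds are uniform over the models that satisfy them.

The quantity to be estimated is a smooth function $\beta(\theta)\in\RR^{k'}$. We call it \emph{regular} if, on each $\Theta(\kappa)$ and with $L$ independent of $d$,
\[
k'\le Ld^2,\qquad |\beta|\le Ld,\qquad \|D\beta\|\le L,\qquad |D^2\beta[a,b]|\le L\|a\|\,|b|.
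\]
The parameter $\theta$, each $\Gamma(h)$, the transition matrices $\Psi=[\Psi_1:\dots:\Psi_p]$ and the innovation covariance are regular. Indeed, they are built by sums and products from $\theta$ and the inverse of a well-conditioned block Toeplitz matrix. For these choices the loss $|\widehat\beta-\beta|^2$ is the squared Frobenius error.

\subsection{Information about the mean}

The inverse spectral density is a trigonometric polynomial, $f^{-1}(\omega)=\sum_{|h|\le p}\Omega(h)e^{-\mathrm ih\omega}$. Define
\[
U_t=\sum_{|h|\le p}\Omega(h)Z_{t-h},\qquad m_t=\E[U_t\mid X_s,\ s\in\ZZ].
\]
Then $\Cov(U_t,Z_s)=1_{\{t=s\}}I$. If the latent mean is shifted by a finitely supported sequence $(v_t)$, the score is $\sum_tv_t'U_t$ for the latent series and $\sum_tv_t'm_t$ for the counts.

\begin{proposition}\label{prop:J}
The series $\{m_t\}$ has a spectral density $J$. There is a constant $c_0>0$ such that $c_0I\preceq J(\omega)\preceq f(\omega)^{-1}$ almost everywhere.
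\end{proposition}

Hence $J^{-1}-f$ is a bounded spectral density. Add to $\{Z_t\}$ an independent Gaussian series with this spectral density, and hold the law of the added series fixed as $\theta$ varies. Whittle's formula for the information per observation in that model is
\begin{equation}\label{eq:I}
\langle a,\cI(\theta)b\rangle=\frac1{4\pi}\int_{-\pi}^{\pi}\tr\big(J\dot f_aJ\dot f_b\big)\,d\omega,\qquad a,b\in\cH.
\end{equation}
By Proposition \ref{prop:J} and Lemma \ref{le:var}, $cI\preceq\cI\preceq CI$. The corresponding risk is
\begin{equation}\label{eq:R}
R(\theta)=\tr\big(D\beta(\theta)\,\cI(\theta)^{-1}D\beta(\theta)^*\big).
\end{equation}
It has order $d^2$ for $\beta=\theta$, for $\beta=\Gamma(h)$ with $h\le p$, and for $\beta=\Psi$. For the last case, note that changing only $\Gamma(p)$ by $a_p$ changes $\Psi$ by at least $\|a_p\|_F/\kappa$ in Frobenius norm.

\begin{example}\label{ex:white}
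Suppose that the true $\Psi$ is zero. Then $J$ is the constant matrix $\Cov(\E[\Gamma(0)^{-1}Z_t\mid X_t])$, and
\[
\langle a,\cI a\rangle=\tfrac12\tr(Ja_0Ja_0)+\sum_{h=1}^p\tr(Ja_hJa_h').
\]
For $\beta=\Gamma(h)$ with $1\le h\le p$, this gives $R=(\tr J^{-1})^2$. For $h=0$ the same holds up to $O(d)$, since the constraint on the diagonal has codimension $d$. For Gaussian observations $J^{-1}$ would be $\Gamma(0)$ and $R$ would be $d^2$. If also $\Gamma(0)=I$, then $J$ is diagonal with
\[
J_{ii}=\sum_x\frac{(\varphi(\tau_{i,x-1})-\varphi(\tau_{i,x}))^2}{\Prob[X_{i,t}=x]}.
\]
\end{example}

\section{Fisher information and the minimax lower bound}\label{se:info}

Let $S_T\in\cH$ be the score of $X_1,\dots,X_T$ for $\theta$ when the marginals are known, and let $\cF_T=\Cov(S_T)$. This operator involves conditional fourth moments of a truncated Gaussian vector. Our first result reduces it to the second-order quantity $J$.

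\begin{theorem}\label{th:info}
For every $\epsilon>0$ there is $n_\epsilon$ such that, whenever $d\ge n_\epsilon$ and $T\ge n_\epsilon$,
\[
\trn{T^{-1}\cF_T(\theta)-\cI(\theta)}\le\epsilon d^2 .
\]
\end{theorem}

Since $\trn{\cI}$ has order $d^2$, the relative error tends to zero. In the remaining results $T\to\infty$ and $d=d_T\to\infty$. The parameters, the marginals and the regular function $\beta$ may change with $T$.

\begin{theorem}\label{th:lower}
Let $\theta_0\in\Theta(\kappa)$, and let $\delta_T\to0$ with $T\delta_T^2/d\to\infty$. Every estimator $\widehat\beta$, even one that uses the true marginals, satisfies
\[
\sup_{\|\theta-\theta_0\|\le\delta_T}T\,\E_\theta|\widehat\beta-\beta(\theta)|^2\ge R(\theta_0)-o(d^2).
\]
\end{theorem}

\section{Efficient estimation}\label{se:est}

\subsection{Estimation procedure}\label{se:proc}

The estimator matches the covariance of a vector of residuals to its value under the model. The residuals are a bounded version of $m_t$, that is, of the generalized residuals of \citet{gourieroux}.

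The tuning parameters are $\eta\in(0,1/4)$, a window length $w>2p$, a clipping level $K\ge1$ and an integer $M\ge1$. Put $N=dw$. Let $\Sigma_w(\theta)$ be the covariance matrix of $w$ consecutive latent vectors, and let $\cD(\theta)$ be the derivative of the map $\theta\mapsto\Sigma_w(\theta)$. The estimator uses the counts only through $X_{i,t}\wedge M$. Accordingly, a vector $\tau$ of cut points consists of $\tau_{i,0},\dots,\tau_{i,M-1}$, and it defines $M+1$ cells for each $i$. The cells above $b_i$ are empty.

\textit{Step 1: Two pilot estimates.} Let $g=\lceil c_g\log T\rceil$, with $c_g$ a large constant, and let $n_0=\lfloor\eta T/(2g)\rfloor$. Cut the beginning of the sample into $4n_0$ stretches of length $g$ and discard the even-numbered ones. Split the others into two groups of $n_0$ stretches. In each group, estimate the cut points from the empirical distribution functions. Then estimate $\theta$ by link inversion for the indicators $I_{i,t}=1_{\{X_{i,t}\ge1\}}$. That is, estimate $\Gamma_{ij}(h)$ by the correlation $u$ at which
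\[
\ell(u;\alpha,\alpha')=\Cov(1_{\{\xi>\alpha\}},1_{\{\xi'>\alpha'\}}),\qquad (\xi,\xi')\text{ standard bivariate normal with correlation }u,
\]
equals the sample covariance of $I_{i,t+h}$ and $I_{j,t}$ within stretches. Here $\alpha,\alpha'$ are the estimates of $\tau_{i,0},\tau_{j,0}$. Call the two results $(\check\theta,\check\tau)$ and $(\widetilde\theta,\widetilde\tau)$.

\textit{Step 2: Residuals.} Let $\sigma^2=1/(4\kappa)$. For an interval $B$ and a standard normal $\xi$, put
\[
s_B(y)=\frac{d}{dy}\log\Prob[y+\sigma\xi\in B].
\]
Index the coordinates of a window by $l=1,\dots,N$. Let $\check s_{l,x}$ be $s_B$ clipped to $[-K,K]$, where $B$ is the cell of the value $x$ in coordinate $l$ according to $\check\tau$. With $\check\Sigma=\Sigma_w(\check\theta)$ and $\check\Lambda=(\check\Sigma-\sigma^2I)^{-1}$, define for a window of counts $x$
\begin{equation}\label{eq:r}
\nu_x(dy)\propto\exp\Big(-\tfrac12y'\check\Lambda y+\sum_{l=1}^N\int_0^{y_l}\check s_{l,x_l}(z)\,dz\Big)dy,\qquad r(x)=\check\Lambda\int y\,\nu_x(dy).
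\end{equation}
Let $\cC(\Sigma,\tau)$ be the covariance matrix of $r(X)$ when $X$ is an $N(0,\Sigma)$ vector discretized at $\tau$. The function $r$ is held fixed in this definition.

\textit{Step 3: One update.} Obtain $\check J$ from $\cC(\check\Sigma,\check\tau)$ by clipping its eigenvalues to $[c_0,2\kappa]$. Put $\check\cD=\cD(\check\theta)$ and $\check\cI=(2w)^{-1}\check\cD^*(\check J\otimes\check J)\check\cD$. Divide the rest of the sample into $n=\lfloor(1-2\eta)T/w\rfloor$ consecutive windows, and let $\widehat\cC$ be the sample covariance matrix of their residuals, with divisor $n$. Set
\begin{equation}\label{eq:est}
\widehat\theta=\widetilde\theta+\frac1{2w}\check\cI^{-1}\check\cD^*\big(\widehat\cC-\cC(\Sigma_w(\widetilde\theta),\widetilde\tau)\big),\qquad
\widehat\beta=\beta(\widetilde\theta)+D\beta(\widetilde\theta)(\widehat\theta-\widetilde\theta).
\end{equation}
Let $\widehat v_l$ be the diagonal entries of $D\beta(\widetilde\theta)\check\cI^{-1}D\beta(\widetilde\theta)^*$. Any of the outputs $\widehat\beta,\widehat v_l$ that is undefined, or has norm above $T^2$, is replaced by zero.

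\subsection{Theoretical properties}

Write $v_l$ for the diagonal entries of $D\beta\,\cI^{-1}D\beta^*$, so that $R=\sum_lv_l$.

\begin{theorem}\label{th:upper}
Suppose that $d\to\infty$ and $d\log^2T/T\to0$. For every $\epsilon>0$ there are fixed $\eta,w,K,M$ such that the following hold for all large $T$, uniformly in $\theta$ and in the marginals.
\begin{enumerate}
\item[(i)] $\E\big|\sqrt T(\widehat\beta-\beta)-T^{-1/2}D\beta\,\cI^{-1}S_T\big|^2\le\epsilon d^2$.
\item[(ii)] $\big|\,T\,\E|\widehat\beta-\beta|^2-R(\theta)\big|\le\epsilon d^2$.
\item[(iii)] If $P_l$ is the law of $\sqrt T(\widehat\beta_l-\beta_l)$, then $\sum_{l\le k'}\big\{W_1(P_l,N(0,v_l))+\E|\widehat v_l-v_l|\big\}\le\epsilon d^2$.
\end{enumerate}
\end{theorem}

When the $v_l$ are bounded away from zero, as for $\beta=\theta$, part (iii) justifies the intervals $\widehat\beta_l\pm z(\widehat v_l/T)^{1/2}$ for all but an arbitrarily small fraction of the coordinates.

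\begin{corollary}\label{cor:minimax}
Under the conditions of Theorems \ref{th:lower} and \ref{th:upper},
\[
\inf_{\widehat\beta}\ \sup_{\|\theta-\theta_0\|\le\delta_T}\E_\theta|\widehat\beta-\beta(\theta)|^2=\frac{R(\theta_0)+o(d^2)}{T}.
\]
The value is attained by estimators that depend on neither $\theta_0$ nor the marginals.
\end{corollary}

We next compare this with link inversion applied to the whole sample.

\begin{proposition}\label{prop:link}
Let all marginals be Bernoulli$(q)$, and let $\beta=\Gamma(h)$ with $0\le h\le p$. Suppose that $\Psi=0$ and that $\Gamma(0)$ is block diagonal, with $b\times b$ blocks whose off-diagonal entries equal $\rho$. For every $\epsilon>0$, one can fix $b$ and $\rho$ so that, as $d,T\to\infty$,
\[
\limsup\frac{R}{d^2}\le1+\epsilon,\qquad
\liminf\frac{T}{d^2}\E\|\widehat\Gamma_{\rm link}(h)-\Gamma(h)\|_F^2\ge\Big(\frac{q(1-q)}{\varphi(\Phi^{-1}(q))^2}\Big)^2 .
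\]
\end{proposition}

The last constant is about $2.5$ for $q=0.5$, $20$ for $q=0.05$ and $194$ for $q=0.01$. It is unbounded as $q\to0$. Yet in these models, binary data are nearly as informative as the latent series.

\subsection{Discussion}

\textit{Computation:} The log-density of $\nu_x$ has Hessian between $-CI$ and $-cI$. The Langevin algorithm therefore samples from $\nu_x$ to any inverse polynomial accuracy in $W_2$ in polynomial time \citep{durmus}. Monte Carlo averages then give $r(x)$ and the two values of $\cC$ to the same kind of accuracy. On the event of Lemma \ref{le:pilot}, \eqref{eq:est} is a Lipschitz function of these inputs with a polynomial constant. So the estimator can be computed in randomized polynomial time, with negligible numerical error. The likelihood is never evaluated.

\textit{Range of dimensions:} On $\Theta(\kappa)$ we have $|\theta|^2\le Cd$. If $d/T\to\infty$, the zero estimator has risk $o(d^2/T)$, and the minimax risk cannot be $R/T$. The condition of Theorem \ref{th:upper} can thus be improved by at most the logarithmic factor.

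\section{Conclusions}\label{se:concl}

For estimating the dynamics of a large latent Gaussian VAR, observing counts amounts to observing the latent series in Gaussian noise with spectrum $J^{-1}-f$. The resulting risk can be attained in polynomial time, and link inversion can be far from it.

Three limitations should be noted. The results concern errors summed over coordinates, so they do not give efficiency for each prescribed coefficient. The spectral density must be bounded, which excludes pervasive factors and long memory. Finally, we do not obtain the exact constant for sparse VARs with $d\gg T$, the regime of the LASSO results in \citet{dlp}.

\appendix

\section{Proofs of the main results}\label{se:proofs}

\subsection{Roadmap}\label{se:roadmap}

There are three main steps.

First, revealing the latent series at the ends of windows of length $w$ makes the windows conditionally independent, and adds little information. This reduces the problem to one window, uniformly in $d$ (Lemmas \ref{le:windows} and \ref{le:szego}).

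Second, the score of a window is close to a quadratic form in $r(X)$. Because of the clipping, $r(X)$ satisfies a Poincar\'e inequality even under a wrong parameter. Its fourth cumulant is then negligible, and the Gaussian formula follows (Lemmas \ref{le:cumulant}, \ref{le:res} and \ref{le:onewindow}).

Third, the update \eqref{eq:est} must be linearized. Once $d\gg\sqrt T$, the pilot error has a diverging Euclidean norm, and the usual Taylor argument fails. We instead add the pilot error one independent increment at a time and use that each increment is centered (Lemmas \ref{le:smooth} and \ref{le:linear}).

For centered random vectors $A,B$, the Cauchy--Schwarz inequality gives
\begin{gather}
\trn{\Cov A-\Cov B}\le\|A-B\|_{L^2}\big(\|A\|_{L^2}+\|B\|_{L^2}\big),\label{eq:cov1}\\
\|\Cov(A,B)\|_F^2\le\|\Cov A\|\,\E|B|^2.\label{eq:cov2}
\end{gather}
We also use the fact that the score of a function of the data is the conditional expectation of the full score. We put
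\[
\epsilon_0=K^{-1}+\overline\pi_M^{1/8}.
\]
Terms $o(1)$ refer to the limit with the tuning parameters fixed. When neighborhoods of points of $\Theta(\kappa)$ are needed, the results are applied with $2\kappa$ in place of $\kappa$.

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:J}]
For finitely supported $v$, we have $\Var\langle v,m\rangle\le\Var\langle v,U\rangle$, and $U$ has spectral density $f^{-1}$. So $J$ exists and $J\preceq f^{-1}$.

Put $B_v=\sum_{i,t}v_{i,t}I_{i,t}/\varphi(\tau_{i,0})$. Since $\Cov(U_t,Z_s)=1_{\{t=s\}}I$ and $\E[Z_{i,t}I_{i,t}]=\varphi(\tau_{i,0})$, we have $\Cov(B_v,\langle v,m\rangle)=\Cov(B_v,\langle v,U\rangle)=|v|^2$. Therefore
\begin{equation}\label{eq:CS}
\Var\langle v,m\rangle\ge|v|^4/\Var B_v .
\end{equation}
The $\tau_{i,0}$ are bounded by Assumption \ref{as:marg}, so Lemma \ref{le:cumulant} gives $\Var B_v\le C|v|^2$.

The same argument applies to the matrices $J_w(\Sigma)$ of Section \ref{se:window}. We choose $c_0$ so that $c_0I\preceq J_w(\Sigma)\preceq2\kappa I$ holds for them as well.
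\end{proof}

\begin{proof}[Proof of Theorem \ref{th:info}]
Let $T=nw$ and $d\ge w^2$. By Lemma \ref{le:windows}, $\cF_T/T$ is within $Cw^{-1/8}d^2$ of $\cF_w/w$ in trace norm. In the notation of Section \ref{se:window}, $\cF_w=\cD^*\Cov(Q)\cD$. Apply Lemma \ref{le:onewindow}, with $r$ built from the true parameters, and then Lemma \ref{le:szego}. Since $\|\cD\|^2\le Cw$, this gives
\[
\trn{\cF_T/T-\cI}\le C(w^{-1/8}+\epsilon_0w^2)d^2+C_*d^{3/2}.
\]
Choose $w$ large, then $K$ and $M$, and then $d$. For $nw\le T<(n+1)w$, use $\cF_{nw}\preceq\cF_T\preceq\cF_{(n+1)w}$. The trace norm of $\cF_T-\cF_{nw}$ is then at most $\tr\cF_{(n+1)w}-\tr\cF_{nw}$, which is an arbitrarily small multiple of $Td^2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We use the van Trees argument \citep{gill}. Let $\chi(u)=\min\{1,(2-2u)_+\}$ and $s=c\delta_T/\sqrt d$. Give $a=\theta-\theta_0\in\cH$ the prior density
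\[
\Pi(a)\propto\chi(\|a\|/\delta_T)^2\exp(-|a|^2/(2s^2)).
\]
It is Lipschitz and supported on $\|a\|\le\delta_T$. A $d\times d$ standard Gaussian matrix has expected norm $O(\sqrt d)$. So for small $c$, the Gaussian law $N(0,s^2I)$ gives mass at least $1/2$ to $\|a\|\le\delta_T/2$. The Fisher information $\mathcal P$ of $\Pi$ therefore satisfies
\[
\tr\mathcal P\le C(k/s^2+\delta_T^{-2})=o(Td^2).
\]
Let $S^\Pi=S_T+\nabla\log\Pi$, and let $\widehat\beta$ have finite Bayes risk. Integration by parts gives $\E[(\widehat\beta-\beta)S^{\Pi*}]=\E_\Pi D\beta$, and $\Cov S^\Pi=\E_\Pi\cF_T+\mathcal P$. Put $B=D\beta(\theta_0)\cI(\theta_0)^{-1}$. Expanding $\E|\widehat\beta-\beta-BS^\Pi/T|^2\ge0$ yields
\[
T\,\E|\widehat\beta-\beta|^2\ge2\tr\big((\E_\Pi D\beta)B^*\big)-T^{-1}\tr\big(B(\E_\Pi\cF_T+\mathcal P)B^*\big).
\]
By regularity of $\beta$, the first term is $2R(\theta_0)+o(d^2)$. By Theorem \ref{th:info} and Lemma \ref{le:plugin}, the subtracted term is $R(\theta_0)+o(d^2)$.
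\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $T^\circ=nw$, and let $S^\circ$ be the score of the $n$ windows of Step 3.

\textit{Reduction to independent parts.} By Lemma \ref{le:var}(iii), for large $c_g$ the retained stretches and the sample of Step 3 are within $T^{-20}$ in total variation of being independent. Under independence, both pilots satisfy the conclusions of Lemma \ref{le:pilot} outside an event of probability $O(T^{-20})$. The outputs are bounded by $T^2$. Also $\E|S^\circ/T^\circ|^4\le CT^2$, because $S^\circ$ is a conditional expectation of Gaussian quadratic forms. By the Cauchy--Schwarz inequality, we may thus assume independence and restrict all expectations to the good event. On it, the outputs are defined and are at most $C_*d$, so none is replaced by zero.

We condition on the first pilot, which fixes $r$. Write $\Sigma=\Sigma_w(\theta)$ and $\cC=\cC(\Sigma,\tau)$. By \eqref{eq:D} and the clipping of $\check J$, we have $cI\preceq\check\cI\preceq CI$. From \eqref{eq:est},
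\begin{gather}
\widehat\theta-\theta=\frac1{2w}\check\cI^{-1}\check\cD^*\big(\widehat\cC-\cC-\mathcal R\big),\label{eq:dec}\\
\mathcal R=\cC(\Sigma_w(\widetilde\theta),\widetilde\tau)-\cC-(\check J\otimes\check J)\check\cD(\widetilde\theta-\theta).\label{eq:rem}
\end{gather}
By Lemma \ref{le:linear}, the contribution of $\mathcal R$ to \eqref{eq:dec} has mean square at most $(C\epsilon_0w^2/\eta+o(1))d^2/T$.

\textit{The main term.} Let $V_j$ be the residual of window $j$ minus its expectation, and let $\overline V$ be the average of the $V_j$. Then
\[
\widehat\cC-\cC=\frac1n\sum_j(V_jV_j'-\cC)-\overline V\,\overline V'.
\]
By Lemma \ref{le:res}, $\sqrt n\,\overline V$ is a $C_*$-stable function of all the counts in these windows. Lemma \ref{le:cumulant}, with $A=I$, then gives $\E|\overline V|^4\le C_*d^2/T^2$, which is negligible.

Let $Q_j,e_j$ be the matrices of Lemma \ref{le:onewindow} for window $j$. The score of that window alone is $S^{(j)}=\cD^*Q_j$, and
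\[
\tfrac12\check\cD^*(V_jV_j'-\cC)-S^{(j)}=\tfrac12\check\cD^*e_j+(\check\cD-\cD)^*Q_j .
\]
The right side is a centered function of window $j$ with mean square at most $(C\epsilon_0^2w^3+o(1))d^2$. We sum these terms by \eqref{eq:sum}, and replace $\sum_jS^{(j)}$ by $S^\circ$ using Lemma \ref{le:windows}. Next, $\|\Cov S^\circ\|\le CT$ gives
\[
\E|(\check\cI^{-1}-\cI^{-1})S^\circ|^2\le CT\|\check\cI-\cI\|_F^2\le CT\trn{\check\cI-\cI},
\]
which Lemma \ref{le:plugin} controls. Altogether,
\begin{equation}\label{eq:lin}
T\,\E\big|\widehat\theta-\theta-\cI^{-1}S^\circ/T^\circ\big|^2\le C\big(w^{-1/4}+\epsilon_0w^2/\eta+o(1)\big)d^2 .
\end{equation}

\textit{Parts (i) and (ii).} Regularity of $\beta$ gives
\[
|\widehat\beta-\beta-D\beta(\theta)(\widehat\theta-\theta)|\le C\|\widetilde\theta-\theta\|\big(|\widetilde\theta-\theta|+|\widehat\theta-\theta|\big).
\]
This has mean square $o(d^2/T)$ by Lemma \ref{le:pilot} and \eqref{eq:lin}. Since $S^\circ$ is a conditional expectation of $S_T$, Theorem \ref{th:info} gives
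\[
\E|S_T-S^\circ|^2=\tr\cF_T-\tr\cF_{T^\circ}\le(C\eta+o(1))Td^2 .
\]
Also $T/T^\circ=1+O(\eta)$. Choosing first $\eta$, then $w$, and then $K$ and $M$ proves (i). Part (ii) follows, with a smaller $\epsilon$ in (i), because $T^{-1}\E|D\beta\,\cI^{-1}S_T|^2=R+o(d^2)$ by Theorem \ref{th:info}.

\textit{Part (iii).} The sum of the absolute diagonal entries of a matrix is at most its trace norm. So the bound for $\widehat v_l$ follows from Lemma \ref{le:plugin} and regularity.

Let $b_l$ be row $l$ of $D\beta\,\cI^{-1}$, and put $Y_{l,j}=\langle b_l,\widetilde S^{(j)}\rangle/\sqrt w$ with $\widetilde S^{(j)}$ from Lemma \ref{le:windows}. By \eqref{eq:lin} and that lemma, replacing $\sqrt T(\widehat\beta_l-\beta_l)$ by $n^{-1/2}\sum_jY_{l,j}$ changes the sum of the $W_1$ distances by an arbitrarily small multiple of $d^2$.

Fix $l$. Given $Z_\partial$, the $Y_{l,j}$ are independent and centered. Moreover $\E Y_{l,j}^4\le C_*$, since they are conditional expectations of Gaussian quadratic forms with bounded variance. By \eqref{eq:sum}, the average of their conditional variances has variance at most $C_*/n$. Lindeberg's replacement argument, applied conditionally, shows that the $W_1$ distance from $n^{-1/2}\sum_jY_{l,j}$ to $N(0,\E Y_{l,1}^2)$ tends to zero uniformly in $l$. Finally,
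\[
\sum_l|\E Y_{l,1}^2-v_l|\le C\trn{\Cov(\widetilde S^{(1)})/w-\cI}\le(Cw^{-1/8}+o(1))d^2
\]
by Lemma \ref{le:windows} and Theorem \ref{th:info}. Since $W_1(N(0,v),N(0,v'))\le|v-v'|^{1/2}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
By Lemma \ref{le:plugin} and regularity, $R(\theta)=R(\theta_0)+o(d^2)$ uniformly on the neighborhood. Combine Theorem \ref{th:lower} with Theorem \ref{th:upper}(ii), letting $\epsilon$ decrease to zero slowly enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:link}]
By Example \ref{ex:white}, it suffices for the first claim to make $\tr(J_b^{-1})/b$ at most $1+\epsilon'$ for any $\epsilon'>0$, where $J_b$ is one block of $J$. By exchangeability, $J_b$ has an eigenvalue $j_1$ on the vector $\mathbf 1$ of ones and an eigenvalue $j_2$ on its orthogonal complement. Hence $\tr(J_b^{-1})/b\le1/(bj_1)+1/j_2$.

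Let $\tau$ be the common cut point. Inequality \eqref{eq:CS}, applied to the contrast of two coordinates in a block, gives
\[
1/j_2\le\Prob[X_{1,t}\ne X_{2,t}]/(2\varphi(\tau)^2).
\]
This bound does not depend on $b$ and tends to zero as $\rho\uparrow1$. Fix $\rho$ so that it is at most $\epsilon'$.

Within a block, write $Z_{i,t}=\sqrt\rho\,\xi_0+\sqrt{1-\rho}\,\xi_i$ with independent standard normal $\xi_i$. As $b\to\infty$, the sum $\sum_{i\le b}U_{i,t}=\sum_{i\le b}Z_{i,t}/(1+(b-1)\rho)$ tends to $\xi_0/\sqrt\rho$ in $L^2$. The limiting frequency of ones among the $X_{i,t}$ determines $\xi_0$. By martingale convergence, $bj_1=\mathbf 1'J_b\mathbf 1\to1/\rho>1$. A large $b$ therefore proves the first claim.

For $i,j$ in different blocks, the two component series are independent sequences of independent variables. Their sample cross-covariance at lag $h$, multiplied by $\sqrt T$, tends in law to $N(0,q^2(1-q)^2)$. The link vanishes at zero and has derivative $\varphi(\tau)^2$ there. By the delta method, $\sqrt T\,\widehat\Gamma_{{\rm link},ij}(h)$ has limiting variance $q^2(1-q)^2/\varphi(\tau)^4$. All $d^2-bd$ such entries have the same law. Fatou's lemma completes the proof.
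\end{proof}

\section{Technical lemmas and their proofs}\label{se:lemmas}

We use three standard inequalities \citep{bl,bgl}. Let $\nu\propto e^{-H}$ with $\nabla^2H\succeq\alpha I$. Then
\begin{gather}
\Var_\nu h\le\alpha^{-1}\E_\nu|\nabla h|^2,\qquad
\E_\nu e^{h-\E_\nu h}\le e^{\operatorname{Lip}(h)^2/(2\alpha)},\label{eq:BL}\\
W_2(\nu',\nu)^2\le\alpha^{-2}\E_{\nu'}|\nabla\log(d\nu'/d\nu)|^2 .\label{eq:W2}
\end{gather}
The first also holds for the restriction of $\nu$ to a convex set. In particular, conditioning a Gaussian vector on a box does not increase the bound on its covariance matrix.

\subsection{The latent series}

\begin{lemma}\label{le:var}
There is $\varrho<1$, depending only on $\kappa$ and $p$, such that the following hold on $\Theta(\kappa)$.
\begin{enumerate}
\item[(i)] The covariance matrix of any finite set of coordinates has its spectrum in $[\kappa^{-1},\kappa]$. If $\|a\|\le c$, then $\theta+a\in\Theta(2\kappa)$.
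\item[(ii)] $\|\dot\Gamma_a(h)\|_F\le C\varrho^{|h|}|a|$, $\ \|\dot\Gamma_a(h)\|\le C\varrho^{|h|}\|a\|$ and $\|D^2\Gamma(h)[a,b]\|_F\le C\varrho^{|h|}\|a\|\,|b|$.
\item[(iii)] The collections $(Z_s)_{s\le t}$ and $(Z_s)_{s>t+g}$ have maximal correlation at most $C\varrho^g$. Their joint law is within $C\sqrt d\,\varrho^g$ of the product law in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (i) is immediate from Assumption \ref{as:spec}, and the case $p=0$ is trivial. Let $\bm Z_t=(Z_t',\dots,Z_{t-p+1}')'$ have covariance $\bm\Gamma_p$. Let $\bm A$ be the companion matrix, whose first block row is $[\Gamma(1):\dots:\Gamma(p)]\bm\Gamma_p^{-1}$. The canonical correlations of $\bm Z_t$ and $\bm Z_{t+h}$ are the singular values of $\bm\Gamma_p^{-1/2}\bm A^h\bm\Gamma_p^{1/2}$. Since
\[
\Cov(\bm Z_{t+p}\mid\bm Z_t)\succeq\kappa^{-1}I\succeq\kappa^{-2}\bm\Gamma_p,
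\]
they are at most $(1-\kappa^{-2})^{1/2}$ for $h=p$. Thus $\|\bm A^h\|$ decays geometrically. As $\Gamma(h)$ is a block of $\bm A^h\bm\Gamma_p$, the product rule gives (ii).

Every $\theta$ whose block Toeplitz matrix of order $p+1$ is positive definite defines a causal VAR \citep{whittle}. By (ii), $\|\dot f_a\|\le C\|a\|$ on $\Theta(2\kappa)$. A continuity argument along the segment from $\theta$ to $\theta+a$ finishes (i).

For (iii), the Markov property reduces the problem to $\bm Z_t$ and $\bm Z_{t+g+p}$. For Gaussian vectors, the maximal correlation is the largest canonical correlation \citep{kr}. The mutual information is $-\frac12\sum_i\log(1-\rho_i^2)\le Cd\varrho^{2g}$, where the $\rho_i$ are the canonical correlations. Pinsker's inequality gives the last claim.
\end{proof}

Since $\dot\Gamma_a(h)=a_h$ for $0\le h\le p$, part (ii) implies, for $w>2p$ and nearby $\theta,\theta'$,
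\begin{equation}\label{eq:D}
cw|a|^2\le\|\cD a\|_F^2\le Cw|a|^2,\qquad\|\cD a\|\le C\|a\|,\qquad\|\cD(\theta)-\cD(\theta')\|\le C\sqrt w\,\|\theta-\theta'\|.
\end{equation}
If $y_j$ is a centered vector-valued function of the latent variables in the $j$th of consecutive windows, then (iii) implies
\begin{equation}\label{eq:sum}
\E\Big|\sum_jy_j\Big|^2\le C\sum_j\E|y_j|^2 .
\end{equation}

\subsection{Stable functions of a discretized Gaussian vector}

Let $r$ map a finite product set into $\RR^N$. For $x,x'$ in this set, let $x^{(l)}$ be $x$ with coordinate $l$ replaced by $x'_l$. We call $r$ \emph{$\lambda$-stable} if the matrix with columns $r(x^{(l)})-r(x)$ has operator norm at most $\lambda$ for all $x,x'$.

The next lemma starts from the spectral gap of the Gaussian Gibbs sampler \citep{amit}. Its second bound is obtained as in the continuous case \citep{bcg}.

\begin{lemma}\label{le:cumulant}
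Let $Z\sim N(0,\Sigma)$, of any dimension, with the spectrum of $\Sigma$ in $[\kappa^{-1},\kappa]$. Let $X_l$ be a function of $Z_l$, and let $r$ be $\lambda$-stable. Put $V=r(X)-\E r(X)$ and $\cC=\Cov V$. There is $C_\lambda$, depending only on $\kappa$ and $\lambda$, such that for all symmetric $A$,
\[
\|\cC\|\le C_\lambda,\qquad\Var(V'AV)\le C_\lambda\|A\|_F^2,\qquad\|\Cov(VV')-2\,\cC\otimes\cC\|_F^2\le C_\lambda N .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:gibbs}
\Var h(Z)\le\kappa^2\sum_l\E\Var(h(Z)\mid Z_{-l}).
\end{equation}
Let $u_l$ be the normalized $l$th column of $\Sigma^{-1/2}$, so that $\sum_lu_lu_l'\succeq\kappa^{-2}I$. On the $j$th Wiener chaos of $\Sigma^{-1/2}Z$, conditioning on $Z_{-l}$ acts as $(I-u_lu_l')^{\otimes j}$. We have $I-(I-u_lu_l')^{\otimes j}\succeq u_lu_l'\otimes I^{\otimes(j-1)}$. Summing over $l$ and over the chaoses proves \eqref{eq:gibbs}.

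Resample each $Z_l$ from its conditional law given $Z_{-l}$, and let $\Delta_l$ be the resulting change of $V$. The matrix $\Delta$ with these columns has norm at most $\lambda$. By \eqref{eq:gibbs},
\[
\Var h(V)\le\kappa^2\E\sum_l\big(h(V+\Delta_l)-h(V)\big)^2.
\]
Linear $h$ gives the first bound. For $h(V)=V'AV$ the increment is $2\Delta_l'AV+\Delta_l'A\Delta_l$. Here $\sum_l(\Delta_l'AV)^2\le\lambda^2|AV|^2$ and $\sum_l(\Delta_l'A\Delta_l)^2\le\|\Delta'A\Delta\|_F^2\le\lambda^4\|A\|_F^2$. This gives the second bound.

For a symmetric tensor $B$ of order three, take $h(V)=B[V,V,V]-3B[\cC,V]$, where $B[\cC,V]=\sum B_{ijl}\cC_{ij}V_l$. The increment is
\[
3B[VV'-\cC,\Delta_l]+3B[V,\Delta_l,\Delta_l]+B[\Delta_l,\Delta_l,\Delta_l].
\]
The sum of its squares is at most a constant times
\[
\lambda^2|B[VV'-\cC,\cdot]|^2+\lambda^4\|B[V,\cdot,\cdot]\|_F^2+\lambda^6\|B\|_F^2.
\]
By the first two bounds, $\Var h(V)\le C_\lambda\|B\|_F^2$. Now $\Cov(V_i,h(V))$ is the inner product of $B$ with the $i$th slice of the fourth cumulant tensor of $V$. Each of the $N$ slices is symmetric, so each has norm at most $C_\lambda$. Viewed as an operator on symmetric matrices, the cumulant tensor is $\Cov(VV')-2\,\cC\otimes\cC$.
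\end{proof}

Let $\cS$ be the set of $N\times N$ correlation matrices with spectrum in $[1/(2\kappa),2\kappa]$. For $\Sigma\in\cS$ we use the decomposition
\begin{equation}\label{eq:split}
Z=Y+\sigma\xi,\qquad Y\sim N(0,\Lambda^{-1}),\quad\Lambda=(\Sigma-\sigma^2I)^{-1},\quad\xi\sim N(0,I),
\end{equation}
with $Y$ and $\xi$ independent. Given $Y$, the counts are independent. \citet{barber} used this device for signs.

\begin{lemma}\label{le:smooth}
Let $r$ be $C_*$-stable. Consider $\Sigma\in\cS$ and cut points $\tau$ whose nonempty cells have length at least $c_*$.
\begin{enumerate}
\item[(i)] There are linear maps $\cC_j$ on the $j$th tensor power of the symmetric matrices, with operator norms at most $C_*^j$ for the Frobenius norms, such that
\[
\cC(\Sigma+A,\tau)=\cC(\Sigma,\tau)+\sum_{j\ge1}\cC_j[A^{\otimes j}]\qquad\text{for }\|A\|_F\le c_*.
\]
\item[(ii)] If $\tau$ and $\tau'$ have the same infinite entries, then $\|\cC(\Sigma,\tau)-\cC(\Sigma',\tau')\|_F\le C_*(\|\Sigma-\Sigma'\|_F+|\tau-\tau'|)$.
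\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\bar A=\Sigma^{-1/2}A\Sigma^{-1/2}$, and let $H_{2j}$ be the Hermite tensor of order $2j$. The likelihood ratio of $N(0,\Sigma+A)$ to $N(0,\Sigma)$ is
\[
L_A=1+\sum_{j\ge1}\frac{\langle\bar A^{\otimes j},H_{2j}(\Sigma^{-1/2}Z)\rangle}{2^jj!}.
\]
Indeed, both sides have inner product $e^{t'\bar At/2}$ with $\exp(t'\Sigma^{-1/2}Z-|t|^2/2)$. Since $(2j)!\le4^jj!^2$, the $j$th term is the image of $A^{\otimes j}$ under a linear map, into the centered functions in $L^2$, of norm at most $(2\kappa)^j$. With $V$ centered under $\Sigma$,
\[
\cC(\Sigma+A,\tau)=\E[L_AVV']-\E[L_AV]\,\E[L_AV]'.
\]
By Lemma \ref{le:cumulant}, the maps $h\mapsto\E[hVV']$ and $h\mapsto\E[hV]$ have norm at most $C_*$ on centered functions. Collecting terms of equal degree proves (i).

(ii) The bound on $\cC_1$ gives the Lipschitz property in $\Sigma$. Now move the cut points with velocity $\dot\tau$. Let $P_{l,x}(y)$ be the probability of cell $x$ given $Y_l=y$. The score of $(X,Y)$ is $\sum_l\dot P_{l,X_l}(Y_l)/P_{l,X_l}(Y_l)$. Given $Y$, its terms are independent and centered. If $\alpha$ is a finite endpoint of the cell and $u=|\alpha-y|/\sigma$, then $P_{l,x}(y)\ge c_*\varphi(u+c_*')$, while $\varphi(u)^2/\varphi(u+c_*')$ is bounded. So the score has variance at most $C_*|\dot\tau|^2$. The derivative of $\cC$ is the covariance of $VV'$ with this score. Lemma \ref{le:cumulant} bounds its Frobenius norm by $C_*|\dot\tau|$.
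\end{proof}

\subsection{One window}\label{se:window}

Let $Z\sim N(0,\Sigma)$ with $\Sigma\in\cS$, and let $X$ be the vector of counts with the true marginals. Put
\[
\Omega=\Sigma^{-1},\qquad\overline U=\Omega Z,\qquad\mu=\E[\overline U\mid X],\qquad J_w=J_w(\Sigma)=\Cov\mu,\qquad Q=\tfrac12\E[\overline U\,\overline U'-\Omega\mid X].
\]
The score of $X$ for a perturbation $A$ of $\Sigma$ is $\langle Q,A\rangle$. By Jensen's inequality, $\|\Cov Q\|\le C$. By \eqref{eq:BL},
\begin{equation}\label{eq:Q}
2Q=\mu\mu'+H-\Omega,\qquad H=\Cov(\overline U\mid X),\qquad\|H\|\le C .
\end{equation}
Let $r$ be built as in \eqref{eq:r} from some $\check\Sigma\in\cS$ and $\check\tau$. Suppose that $\check\tau$ has the same infinite entries as $\tau$, and that $\|\check\Sigma-\Sigma\|\le\delta$ and $\max|\check\tau_{i,x}-\tau_{i,x}|\le\delta$ for a sufficiently small $\delta$. Put $\epsilon_1=\epsilon_0+\delta+N^{-1/2}$.

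\begin{lemma}\label{le:res}
The coordinates of $r$ are bounded by $K$, and $r$ is $C_*$-stable. Moreover $\E|r(X)-\mu|^4\le C\epsilon_1^4N^2$.
\end{lemma}

\begin{proof}
For a scalar standard normal $\xi$, we have $s_B(y)=\sigma^{-1}\E[\xi\mid y+\sigma\xi\in B]$. The mean of a truncated standard normal variable increases with each endpoint. It moves by at most $t$ when both endpoints move by $t$, because the truncated variance lies in $[0,1]$. Hence $-\sigma^{-2}\le s_B'\le0$, and $s_B$ changes by at most $\sigma^{-2}\delta$ when the endpoints move by at most $\delta$. Clipping preserves these properties. So $\nu_x$ satisfies \eqref{eq:BL} and \eqref{eq:W2} with $\alpha=1/(2\kappa)$. Integration by parts gives $r_l(x)=\int\check s_{l,x_l}(y_l)\,\nu_x(dy)$, which is bounded by $K$.

\textit{Stability.} The density $h_l=d\nu_{x^{(l)}}/d\nu_x$ depends only on $y_l$, and $\log h_l$ is $2K$-Lipschitz. As $\E_{\nu_x}\log h_l\le0$, the second inequality in \eqref{eq:BL} gives $\E_{\nu_x}h_l^2\le e^{CK^2}$. For vectors $v$ and $u$,
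\[
\sum_lu_l\langle v,r(x^{(l)})-r(x)\rangle=\Cov_{\nu_x}\Big(v'\check\Lambda y,\sum_lu_lh_l(y_l)\Big).
\]
By the first inequality in \eqref{eq:BL}, the two variances are at most $C|v|^2$ and $CK^2e^{CK^2}|u|^2$. This proves stability.

\textit{Approximation.} In \eqref{eq:split} we have $\Lambda\E[Y\mid Z]=\Omega Z$, so $\mu=\Lambda\E[Y\mid X]$. The law of $Y$ given $X$ has the form \eqref{eq:r}, with $\Lambda$ and the unclipped functions $s_B$ of the true cells. Write $s_l$ and $\check s_l$ for the true and the working function of coordinate $l$, evaluated at $(X_l,Y_l)$. Since $\|\check\Lambda-\Lambda\|\le C\delta$, inequality \eqref{eq:W2} gives
\[
|r(X)-\mu|^2\le C\,\E\Big[\delta^2|Y|^2+\sum_l(\check s_l-s_l)^2\Bigm|X\Big].
\]
It remains to show $\|\check s_l-s_l\|_{L^4}\le C(\epsilon_0+\delta)$. Both $s_l=\sigma^{-1}\E[\xi_l\mid X_l,Y_l]$ and $s_l^M=\sigma^{-1}\E[\xi_l\mid X_l\wedge M,Y_l]$ have bounded eighth moments. They agree unless $X_l\ge M$, so their $L^4$ distance is at most $C\overline\pi_M^{1/8}$. Clipping $s_l^M$ changes it by at most $(s_l^M)^2/K$. Replacing $\tau$ by $\check\tau$ changes the result by at most $C\delta$.
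\end{proof}

\begin{lemma}\label{le:onewindow}
Let $V=r(X)-\E r(X)$, $\cC=\cC(\Sigma,\tau)$ and $e=VV'-\cC-2Q$. Let $\cC_1$ be the derivative in Lemma \ref{le:smooth}. Then
\begin{gather*}
\trn{\cC-J_w}\le C\epsilon_1N,\qquad\E\|e\|_F^2\le C\epsilon_1^2N^2,\\
\trn{2\Cov Q-J_w\otimes J_w}+\|\cC_1-J_w\otimes J_w\|_F^2\le C\epsilon_1N^2+C_*N^{3/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Since $\E\mu=0$, Lemma \ref{le:res} gives $\E|V-\mu|^4\le C\epsilon_1^4N^2$. Also $\E|\mu|^4\le CN^2$. The first bound follows from \eqref{eq:cov1}. By \eqref{eq:Q}, $e$ is the centered version of $VV'-\mu\mu'-H$, and $\|H\|_F^2\le CN$. This gives the second bound.

We now compare four operators in trace norm:
\[
4\Cov Q,\qquad\Cov(VV'),\qquad2\,\cC\otimes\cC,\qquad2J_w\otimes J_w.
\]
The first two differ by at most $C\epsilon_1N^2$, by \eqref{eq:cov1}. The middle two differ by at most $C_*N^{3/2}$, by Lemma \ref{le:cumulant}, because they act on a space of dimension at most $N^2$. The last two differ by at most $2\trn{\cC-J_w}(\tr\cC+\tr J_w)\le C\epsilon_1N^2$.

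Finally, $\cC_1=\Cov(VV',Q)=2\Cov Q+\Cov(e,Q)$. By \eqref{eq:cov2}, $\|\Cov(e,Q)\|_F^2\le C\epsilon_1^2N^2$. The operator $2\Cov Q-J_w\otimes J_w$ has norm at most $C$, so its squared Frobenius norm is at most $C$ times its trace norm.
\end{proof}

\subsection{From windows to the series}

Divide $\{1,\dots,nw\}$ into consecutive windows $W_j$. Let $\partial_j$ consist of the first $p$ and the last $p$ times of $W_j$, and let $\partial=\bigcup_j\partial_j$. Let $S^{(j)}$, $S^{(j)}_+$ and $S^{(j)}_\partial$ be the scores of $X_{W_j}$, of $(X_{W_j},Z_{\partial_j})$ and of $Z_{\partial_j}$. Put $\widetilde S^{(j)}=S_+^{(j)}-S_\partial^{(j)}$.

\begin{lemma}\label{le:windows}
Let $T=nw$ and $d\ge w^2$. Given $Z_\partial$, the $\widetilde S^{(j)}$ are independent and centered. Moreover,
\begin{gather*}
\E\Big|S_T-\sum_jS^{(j)}\Big|^2+\E\Big|S_T-\sum_j\widetilde S^{(j)}\Big|^2\le Cw^{-1/4}Td^2,\\
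\trn{\cF_T/T-\Cov(\widetilde S^{(1)})/w}+\trn{\cF_T/T-\cF_w/w}\le Cw^{-1/8}d^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Consider one window $W$, and put $\mu^+=\E[\overline U\mid X_W,Z_{\partial_1}]$ and $u=\mu^+-\mu$. Fix $X_W$. As a function of $Z_{\partial_1}$, the conditional mean of the interior variables $Z_\circ$ has Jacobian $-\Cov(Z_\circ\mid X_W,Z_{\partial_1})\,\Omega_{\circ,\partial_1}$. This matrix has bounded norm and $2pd$ columns. Applying \eqref{eq:BL} to each coordinate of $\mu^+$, under the law of $Z_W$ given $X_W$, yields
\begin{equation}\label{eq:genie}
\E|u|^2\le Cd .
\end{equation}
Since $\E|u|^6\le CN^3$, the Cauchy--Schwarz inequality gives $\E|u|^4\le Cw^{3/2}d^2$.

For $v\in\RR^N$, let $[v]$ be the $d\times w$ matrix with columns $v_t$. We have
\[
\langle\cD a,uv'\rangle=\sum_h\Big\langle\dot\Gamma_a(h),\sum_tu_{t+h}v_t'\Big\rangle,
\]
so Lemma \ref{le:var}(ii) gives $|\cD^*(uv')|\le C|u|\,\|[v]\|$. For $v=\mu$ or $v=\mu^+$, Jensen's inequality and $\Omega\preceq\kappa I$ bound $\E\|[v]\|^4$ by a constant times the same moment of a $d\times w$ standard Gaussian matrix. This is at most $C(d+w)^2$. Formula \eqref{eq:Q} also holds with $Z_{\partial_1}$ added to the conditioning, for a matrix $H^+$ of bounded norm. As $\mu^+\mu^{+\prime}-\mu\mu'=u\mu^{+\prime}+\mu u'$, we obtain
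\[
\E|S_+^{(1)}-S^{(1)}|^2\le Cw^{3/4}d^2+CwN\le Cw^{3/4}d^2 .
\]
By Lemma \ref{le:var}, the score of the latent series at any set of $n'$ times has covariance at most $Cn'I$. In particular $\E|S_\partial^{(1)}|^2\le Cd^2$, and the score $S_\partial$ of $Z_\partial$ has $\E|S_\partial|^2\le Cnd^2$. Hence $\E|\widetilde S^{(j)}-S^{(j)}|^2\le Cw^{3/4}d^2$.

By the Markov property, the windows are independent given $Z_\partial$, and the conditional law of window $j$ depends only on $Z_{\partial_j}$. This proves the first assertion. It also shows that the score of $(X_1,\dots,X_T,Z_\partial)$ is $S_+=S_\partial+\sum_j\widetilde S^{(j)}$. By \eqref{eq:sum}, the three vectors $S_+$, $\sum_j\widetilde S^{(j)}$ and $\sum_jS^{(j)}$ are within squared $L^2$ distance $Cnw^{3/4}d^2$ of each other. The last is a function of the counts, and $S_T$ is the conditional expectation of $S_+$ given the counts. The first display follows. The second follows from \eqref{eq:cov1} and $\Cov(\sum_j\widetilde S^{(j)})=n\Cov\widetilde S^{(1)}$.
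\end{proof}

\begin{lemma}\label{le:szego}
With $J_w=J_w(\Sigma_w(\theta))$, we have $\trn{(2w)^{-1}\cD^*(J_w\otimes J_w)\cD-\cI}\le Cw^{-1/2}d^2$.
\end{lemma}

\begin{proof}
We work on $\ell^2(\ZZ;\RR^d)$. Let $P$ be the projection on a window $W$, and extend $J_w$ by zero. Let $\bm J$ and $\bm G_a$ be the block Toeplitz operators with symbols $J$ and $\dot f_a$.

Since $\Cov(U_t,Z_s)=1_{\{t=s\}}I$, the conditional expectation $\E[U_t\mid Z_W]$ equals $\overline U_t$ for $t\in W$ and zero otherwise. Thus $\Cov(m,\mu)=J_w$. For $t\in W\setminus\partial_1$ we have $U_t=\overline U_t$. By the Markov property, $m_t$ is then the conditional expectation of $\mu_t^+$ given all the counts, so $\E|m_t-\mu_t|^2\le\E|\mu_t^+-\mu_t|^2$. The $2p$ other times contribute at most $Cd$. From \eqref{eq:genie} and \eqref{eq:cov2}, the operator $E_0=\bm JP-J_w=\Cov(m,m_W-\mu)$ satisfies
\[
\|E_0\|_F^2\le Cd.
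\]

Below, sums over $a$ run over an orthonormal basis of $\cH$. For $x\in\RR^d$, the map $a\mapsto\dot\Gamma_a(h)x$ has rank at most $d$ and norm at most $C\varrho^{|h|}|x|$. So $\sum_a|\dot\Gamma_a(h)x|^2\le Cd\varrho^{2|h|}|x|^2$, and Minkowski's inequality gives $\sum_a\bm G_a^2\preceq CdI$. Also $\|(I-P)\bm G_aP\|_F^2\le\sum_h|h|\,\|\dot\Gamma_a(h)\|_F^2\le C$.

Define four linear maps from $\cH$ to the Hilbert--Schmidt operators:
\[
\alpha(a)=\bm G_a\bm JP,\qquad\alpha_w(a)=\bm G_aJ_w,\qquad\gamma(a)=\bm J\bm G_aP,\qquad\gamma_w(a)=J_w\bm G_aP .
\]
Then $\alpha^*\gamma=2w\cI$ and $\alpha_w^*\gamma_w=\cD^*(J_w\otimes J_w)\cD$. The differences are
\[
(\alpha-\alpha_w)(a)=\bm G_aE_0,\qquad(\gamma-\gamma_w)(a)=E_0\bm G_aP+\bm J(I-P)\bm G_aP.
\]
By the preceding bounds, both differences have Frobenius norm at most $Cd$. The maps $\gamma$ and $\alpha_w$ have Frobenius norm at most $C\sqrt w\,d$. Hence $\trn{\alpha^*\gamma-\alpha_w^*\gamma_w}\le C\sqrt w\,d^2$.
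\end{proof}

\begin{lemma}\label{le:plugin}
Let $d\to\infty$. In the setting of Section \ref{se:window} with $\delta\to0$,
\[
\trn{\check J-J_w(\Sigma)}\le(C\epsilon_0+o(1))N.
\]
If $\|\check\theta-\theta\|\to0$ and $\max|\check\tau_{i,x}-\tau_{i,x}|\to0$, then
\[
\trn{\check\cI-\cI(\theta)}\le C(w^{-1/2}+\epsilon_0w^2+o(1))d^2.
\]
In particular, $\trn{\cI(\theta)-\cI(\theta')}=o(d^2)$ whenever $\|\theta-\theta'\|\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:smooth}(ii), $\cC(\check\Sigma,\check\tau)$ is within $C_*\delta\sqrt N$ of $\cC(\Sigma,\tau)$ in Frobenius norm, and hence within $C_*\delta N$ in trace norm. By Lemma \ref{le:onewindow}, it is within $(C\epsilon_0+o(1))N$ of $J_w$ in trace norm. The spectrum of $J_w$ lies in $[c_0,2\kappa]$. The $\ell_1$ distance between the ordered eigenvalues of two symmetric matrices is at most the trace norm of their difference. So clipping at most doubles the distance to $J_w$.

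The second claim follows from the first, \eqref{eq:D} and Lemma \ref{le:szego}. For the third, apply the second to $\theta$ and to $\theta'$ with the same $\check\theta=\theta$ and $\check\tau=\tau$. Then take $w$ large and $\epsilon_0$ small.
\end{proof}

\subsection{The pilot and the linearization}

In this section the retained stretches are independent, and $d\log^2T/T\to0$.

\begin{lemma}\label{le:pilot}
Each pilot can be written as $\widetilde\theta-\theta=\sum_{l=1}^{n_0}\zeta_l+z$. The $\zeta_l\in\cH$ are independent, identically distributed and centered, with
\[
\|\Cov\zeta_l\|\le\frac{Cg}{(\eta T)^2},\qquad|\zeta_l|\le\frac{C_*gd}{T}.
\]
There are a deterministic $\delta\to0$ and an event $\mathcal G$ of probability at least $1-T^{-20}$ on which $\widetilde\tau$ has the same infinite entries as $\tau$ and
\[
\max_j\Big\|\sum_{l\le j}\zeta_l\Big\|+|z|+\max|\widetilde\tau_{i,x}-\tau_{i,x}|\le\delta.
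\]
Moreover, $\E[(|z|^2+|\widetilde\tau-\tau|^2)1_{\mathcal G}]=o(d^2/T)$.
\end{lemma}

\begin{proof}
Vectors of indicators, one for each coordinate, are $1$-stable. By Lemma \ref{le:cumulant}, the sum over one stretch of an indicator, or of a lagged product of two centered indicators, has variance at most $Cg$. By Bernstein's inequality and a union bound, all the resulting averages are within $C_*\sqrt{\log T/T}$ of their means, outside an event of probability $T^{-21}$. By Assumption \ref{as:marg}, the claims on $\widetilde\tau$ follow, with mean square error at most $C_*d/T$.

By Lemma \ref{le:var}(i), the correlations to be estimated satisfy $|u|\le1-1/\kappa$. Near this range, and for bounded $\alpha,\alpha'$, the link $\ell$ is smooth. Its derivative $\partial_u\ell$ is a bivariate normal density and is bounded below. Since $\ell(0;\cdot,\cdot)=0$, its derivatives in $\alpha$ and $\alpha'$ are $O(|u|)$. Centering the indicators at their true means changes each sample covariance by $O(\log T/T)$. Let $\sum_l\zeta_l$ have as entries the errors of these truly centered covariances divided by $\partial_u\ell$, with $\zeta_l$ the contribution of stretch $l$. Taylor's formula gives
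\[
|z_{h,ij}|\le C_*\frac{\log T}{T}+C|\Gamma_{ij}(h)|\big(|\widetilde\tau_{i,0}-\tau_{i,0}|+|\widetilde\tau_{j,0}-\tau_{j,0}|\big).
\]
The rows and columns of $\Gamma(h)$ have norm at most $\kappa$. Hence $|z|^2\le C_*d^2\log^2T/T^2+C|\widetilde\tau-\tau|^2$, which proves the claims on $z$.

The bound on $|\zeta_l|$ is immediate. The variable $\eta T\langle a,\zeta_l\rangle$ is a centered quadratic form in the centered indicators of one stretch. Its matrix has squared Frobenius norm at most $Cg|a|^2$. Lemma \ref{le:cumulant} gives the bound on $\Cov\zeta_l$.

For the partial sums we use the following inequality of \citet{tropp}. If independent centered $d\times d$ matrices $B_l$ satisfy $\|B_l\|\le b$, $\|\sum_l\E B_lB_l'\|\le v$ and $\|\sum_l\E B_l'B_l\|\le v$, then
\[
\Prob\Big[\max_j\Big\|\sum_{l\le j}B_l\Big\|\ge t\Big]\le2d\exp\Big(-\frac{t^2}{2v+2bt/3}\Big).
\]
For each lag we may take $b=C_*gd/T$ and $v=Cn_0d\|\Cov\zeta_1\|\le C_*d/T$. The choice $t=C_*(\sqrt{d\log T/T}+d\log^2T/T)\to0$ completes the proof.
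\end{proof}

The last lemma exploits that a centered random perturbation of a Gaussian law is much smaller on average than any one realization. A similar effect underlies sample amplification \citep{axelrod}.

\begin{lemma}\label{le:linear}
Fix a first pilot in its good event, and let $\mathcal G$ be the good event of the second. The remainder \eqref{eq:rem} satisfies
\[
\E[\|\mathcal R\|_F^21_{\mathcal G}]\le(C\epsilon_0w^3/\eta+o(1))\,d^2/T.
\]
\end{lemma}

\begin{proof}
Put $A_l=\cD\zeta_l$ and $\Sigma_j=\Sigma+\sum_{l\le j}A_l$. By Lemma \ref{le:pilot}, $\E[|\widetilde\theta-\theta|^21_{\mathcal G}]\le C_*d^2/T$. By Lemma \ref{le:var}(ii) and \eqref{eq:D}, on $\mathcal G$,
\[
\|\Sigma_w(\widetilde\theta)-\Sigma_{n_0}\|_F+\Big\|\check\cD(\widetilde\theta-\theta)-\sum_lA_l\Big\|_F\le C_*\big(\delta|\widetilde\theta-\theta|+|z|\big).
\]
By Lemma \ref{le:smooth}(ii), up to a term with mean square $o(d^2/T)$, we may therefore replace $\mathcal R$ by $\sum_l\Xi_l$, where
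\[
\Xi_l=\cC(\Sigma_l,\tau)-\cC(\Sigma_{l-1},\tau)-(\check J\otimes\check J)A_l .
\]
Set $\Xi_l=0$ once an earlier partial sum of the $\zeta$'s has had norm $\|\cdot\|$ greater than $\delta$. This changes nothing on $\mathcal G$. For the remaining terms, $\Sigma_{l-1}\in\cS$ and $\|\Sigma_{l-1}-\check\Sigma\|\le C\delta$.

Put $s^2=\|\Cov A_1\|$ and $b=C_*gd/T$. Then $n_0s^2\le Cw/(\eta T)$ and $\|A_l\|_F\le b\to0$. Lemma \ref{le:smooth}(i), applied at $\Sigma_{l-1}$, gives
\[
\Xi_l=(\cC_1-\check J\otimes\check J)A_l+\sum_{j\ge2}\cC_j[A_l^{\otimes j}],
\]
where the $\cC_j$ depend only on $A_1,\dots,A_{l-1}$. By Lemmas \ref{le:onewindow} and \ref{le:plugin}, and since $\check J$ and $J_w$ have bounded norms,
\[
\|\cC_1-\check J\otimes\check J\|_F^2\le\gamma^2:=(C\epsilon_0+o(1))N^2.
\]
The operator $\Cov A_1$ has rank at most $k$. Hence, for $j\ge2$,
\[
\|\E A_1^{\otimes j}\|_F^2=\E\langle A_1,A_2\rangle^j\le b^{2(j-2)}\E\langle A_1,A_2\rangle^2=b^{2(j-2)}\|\Cov A_1\|_F^2\le b^{2(j-2)}ks^4 .
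\]
Let $\E_{l-1}$ denote expectation given $A_1,\dots,A_{l-1}$. Summing the geometric series, we get
\[
\|\E_{l-1}\Xi_l\|_F\le C_*\sqrt k\,s^2,\qquad\E_{l-1}\|\Xi_l\|_F^2\le2\gamma^2s^2+C_*b^2ks^2 .
\]
Splitting $\sum_l\Xi_l$ into a martingale and the sum of the conditional means yields
\[
\E\Big\|\sum_l\Xi_l\Big\|_F^2\le4n_0s^2\gamma^2+C_*\big(b^2k\,n_0s^2+k(n_0s^2)^2\big)\le\frac{Cw\gamma^2}{\eta T}+o(d^2/T).\qedhere
\]
\end{proof}

\end{document}
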